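\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cF{\mathcal F}
\def\cX{\mathcal X}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\ii{\mathrm i}

\title{Quasilinear integral-partial differential systems and coupled forward-backward SDEs without monotonicity condition: Non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamad\`ene proved that the Feynman--Kac correspondence between semilinear integral-partial differential systems and backward SDEs with jumps requires neither monotonicity nor ellipticity. We show that it breaks down, already at the level of existence, when the forward drift depends on the solution. We construct a coupled forward-backward SDE with smooth bounded data and additive noise which has no strong solution from any initial point. With a generator depending on the gradient or on the non-local term, we construct one which has no solution on any stochastic basis. As a consequence, a mean field game with common noise and smooth data need not have a strong equilibrium.
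\end{abstract}

\noindent{\bf AMS Classification subjects}: 60H10 ; 60H30 ; 35R09 ; 91A16.
\medskip

\noindent{\bf Keywords}: Integral-partial differential equation ; Forward-backward stochastic differential equation with jumps ; Weak solution ; Mean field game ; Common noise.

\section{Introduction}
This paper is concerned with the following quasilinear system of integral-partial differential equations (IPDEs) for $u=(u^i)_{i=1,n}$ on $[0,T]\times\R^n$:
\begin{equation}\label{ipde}
\left\{\begin{array}{l}
-\partial_tu^i-u\cdot D_xu^i-\frac{\varsigma^2}2\sigma^\top D^2_{xx}u^i\,\sigma-Ku^i
-f^i\big(t,x,u,\varsigma^2\sigma\cdot D_xu^i+\mathcal Bu^i\big)=0,\\[3pt]
u^i(T,x)=g^i(x).
\end{array}\right.
\end{equation}
Here $\sigma=\sigma(t,x)$ is a vector field, $\varsigma$ is a constant, $\lambda$ is a L\'evy measure on $E$, and
\begin{align*}
K\phi(t,x)&=\int_E\big\{\phi(t,x+\beta(e)\sigma)-\phi(t,x)-\beta(e)\,\sigma\cdot D_x\phi(t,x)\big\}\lambda(de),\\
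\mathcal B\phi(t,x)&=\int_E\beta(e)\big\{\phi(t,x+\beta(e)\sigma)-\phi(t,x)\big\}\lambda(de).
\end{align*}
The stochastic characteristics of (\ref{ipde}) form the forward-backward equation (FBSDE)
\begin{equation}\label{fb}
\left\{\begin{array}{l}
dX_t=Y_t\,dt+\sigma(t,X_{t-})\,dN_t,\\[3pt]
dY^i_t=-f^i(t,X_t,Y_t,\zeta^i_t)\,dt+dM^i_t,\qquad d\langle M^i,N\rangle_t=\zeta^i_t\,dt,\\[3pt]
Y_T=g(X_T),
\end{array}\right.
\end{equation}
where $N$ is a scalar L\'evy martingale and $M$ is an unknown martingale. The two problems are linked by the formula $Y_t=u(t,X_t)$.

Without the transport term $u\cdot D_xu^i$, the system is of the type introduced by Barles, Buckdahn and Pardoux \cite{BBP}, who assumed monotonicity in the non-local term. That assumption was removed by Hamad\`ene and Morlais \cite{HM} for finite $\lambda$ and by Hamad\`ene \cite{H} for arbitrary $\lambda$. See \cite{HMN,HSW} for recent developments. These works rest on the fact that a backward SDE with Lipschitz generator is solvable with no structure condition.

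It is natural to ask how much of this survives the coupling. Shocks may form, so one cannot expect uniqueness or a continuous $u$. Existence is a different matter. If $\sigma=0$ and $f,g$ are bounded and continuous, Schauder's theorem gives a deterministic solution of (\ref{fb}) for every horizon and every initial point. The question is therefore:
\begin{quote}
\emph{Does a coupled FBSDE with smooth bounded data always have a solution, at least on an enlarged probability space?}
\end{quote}

Existence is known for short horizons or weak coupling \cite{A,PT}, under monotonicity conditions \cite{HP,H98,PW,AH}, for non-degenerate noise and deterministic coefficients \cite{MPY,D}, and when a Lipschitz decoupling field exists \cite{MWZZ}. Weak solutions were introduced in order to go further \cite{AM,MZZ}. The counterexamples we know rely on linear growth \cite{A}, on discontinuous data \cite{BE,CD13}, or on a volatility depending on the martingale integrand.

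The same question arises for mean field games with common noise. Carmona, Delarue and Lacker \cite{CDL} (see also \cite{CD18}) obtain equilibria under general assumptions, but these may depend on additional randomness. Strong equilibria, which are adapted to the common noise, are obtained under further conditions such as monotonicity \cite{CDL,CDLL,CS}. To our knowledge it was not known whether they can fail to exist for regular data of this kind.

We answer these questions in the negative.

(a) There are $f=f(t,x)$ and $g$, smooth and periodic in $x$, for which (\ref{fb}) with constant $\sigma$ has no strong solution from any initial point, although weak solutions exist (Theorem \ref{T1}).

(b) For every symmetric noise $N$, Brownian or with jumps, there are smooth bounded $\sigma,f,g$ for which (\ref{fb}) has no solution on any stochastic basis, from any initial point (Theorem \ref{T2}). These data satisfy the assumptions of \cite{H}, or of \cite{HM} if $\lambda$ is finite, so the transport term alone is responsible.

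(c) Mean field games with common noise and smooth data may have no strong equilibrium, even in dimension one (Theorem \ref{T3}).

The construction has two ingredients. The first is a contraction on martingales which has the eigenvalue $1$ with infinite multiplicity. It allows smooth coefficients to divide by a flat function. In this way we force the solution to follow a target whose frequency blows up as a parameter $\Theta$ decreases to $0$. The second is a feedback which makes the system itself choose $\Theta$, so as to balance a defect. This defect is positive for every solution, but it is too small to balance any $\Theta>0$.

The scheme of an early decision which drives a later random signal towards an unattainable limit is inspired by the game without subgame perfect equilibrium of Harris, Reny and Robson \cite{HRR}. Loss of adaptedness through small time scales goes back to Tsirelson \cite{Ts}.

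Section 2 fixes the framework and recalls the positive results. Section 3 contains the auxiliary lemmas, and Section 4 the two counterexamples. Random coefficients and mean field games are treated in Section 5.

\section{Framework and state of the art}
Let $E=\R^{d'}\setminus\{0\}$ and let $\lambda$ integrate $1\wedge|e|^2$. A \emph{basis} is a filtered probability space $(\Omega,\cF,(\cF_t),\P)$ satisfying the usual conditions and carrying:

(i) a $d$-dimensional $(\cF_t)$-Brownian motion $B$ ;

(ii) an $(\cF_t)$-Poisson random measure $\mu$ with compensator $dt\,\lambda(de)$ and compensated measure $\tilde\mu$.

\noindent The filtration may be larger than the one generated by $B$ and $\mu$. The noise is
\begin{equation}\label{N}
N_t=\varsigma B^1_t+\int_0^t\!\!\int_E\beta(e)\tilde\mu(ds,de),\qquad |\beta(e)|\le C(1\wedge|e|),\qquad \varsigma^2+\int_E\beta^2d\lambda=1,
\end{equation}
so that $\langle N\rangle_t=t$. It is \emph{symmetric} if $N$ and $-N$ have the same law. The cases $\varsigma=0$ and $\beta=0$ are both allowed.

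We write $\E_t=\E[\,\cdot\,|\cF_t]$. The class $C_b^\infty$ consists of the smooth functions which are bounded together with each of their derivatives. The vector $e_1$ is the first vector of the canonical basis of $\R^n$.

\begin{defn}
Let $\sigma,f,g$ be bounded. A \emph{solution} of (\ref{fb}) on a basis is a triple $(X,Y,M)$ of adapted RCLL processes satisfying (\ref{fb}), with $M$ a square integrable martingale. The initial value $X_0$ may be any $\cF_0$-measurable variable. The solution is \emph{strong} if $(\cF_t)$ is the augmented filtration of $(B,\mu)$.
\end{defn}

For a strong solution, $dM^i=Z^idB+\int_EU^i(e)\tilde\mu(dt,de)$ and $\zeta^i=\varsigma Z^{i,1}+\int_E\beta U^id\lambda$. Thus the backward equation has the form considered in \cite{BBP,H}. On any basis we have
\begin{equation}\label{rep}
Y^i_t=\E_t\Big[g^i(X_T)+\int_t^Tf^i(s,X_s,Y_s,\zeta^i_s)ds\Big],\qquad |Y_t|\le\|g\|_\infty+(T-t)\|f\|_\infty .
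\end{equation}
In particular the drift of $X$ could be replaced by a bounded smooth function of $Y$ without changing the solutions.

The following is a special case of the results of Ma, Protter and Yong and of Delarue.

\begin{prop}[\cite{MPY,D}]\label{del}
Let $f=f(t,x)$ and $g$ belong to $C_b^\infty$. Replace $\sigma\,dN$ by $\Sigma\,dB$, where $d=n$ and $\Sigma$ is a constant invertible matrix. Then for every $T$ and every initial point, (\ref{fb}) has a unique solution in the filtration of $B$.
\end{prop}

For degenerate noise, compactness still gives weak solutions, as in \cite{CDL}. A short proof is recalled in the Appendix.

\begin{prop}\label{weak}
Let $f=f(t,x)$ and $g$ belong to $C_b^\infty$, and let $N=B^1$, $\sigma=e_1$. For every $x\in\R^n$, (\ref{fb}) has a solution with $X_0=x$ on some basis.
\end{prop}

The change of variables
\begin{equation}\label{scal}
s=\frac{8t}T-1,\qquad (\tilde X_s,\tilde N_s)=\sqrt{8/T}\,(X_t,N_t),\qquad \tilde Y_s=\sqrt{T/8}\,Y_t
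\end{equation}
preserves the form of (\ref{fb}) and of (\ref{N}). We may therefore work on $[-1,7]$. The main construction takes place on $[0,7]$. The interval $[-1,0]$ serves only to pass to arbitrary initial values.

\section{Estimates and properties}
\subsection*{Notation}
We fix the following functions of class $C_b^\infty$.

(i) $\rho:\R\to\R_+$ is positive exactly on $(0,1)$ and has integral $1$.

(ii) $W_0:\R\to[0,1]$ is positive exactly on $(0,3)$ and equals $1$ on $[1,2]$. We set $W_1(t)=W_0(t-4)$ and $W_2(t)=(t-6)W_1(t)$.

(iii) $\Pi:\R\to\R$ satisfies $0\le\Pi'\le1$ and $\Pi(r)=r$ for $|r|\le4$. It acts on complex numbers through their real and imaginary parts.

(iv) $\chi:\R\to[0,1]$ is positive exactly on $(\frac12,\infty)$.

(v) $\varphi:\mathbb C\to[0,1]$ equals $1$ for $|z|\le\frac14$ and $0$ for $|z|\ge\frac12$.

(vi) $h(\vt)=\frac12\tanh\vt$. For $\vt>0$ we set $\eps_1=\exp(-1/h)$ and $\eps=\exp(-1/\eps_1)$. For $\vt\le0$ we set $\eps_1=\eps=0$.
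\medskip

Let $F$ be a function of $\vt>0$ and of other variables, and extend the products below by $0$ for $\vt\le0$. If $F$ and each of its derivatives are bounded by powers of $1/h$, then $\eps_1F$ and $\eps F$ belong to $C_b^\infty$. If they are bounded by powers of $1/\eps_1$, then $\eps F$ belongs to $C_b^\infty$.

For $\eta\in L^2$ put $\eta_t=\E_t\eta$. For $W$ smooth on $\R$ and vanishing outside $(0,7)$, define
$$I_W\eta=\int_0^7W(t)\,d\eta_t=-\int_0^7W'(t)\,\eta_t\,dt,\qquad I_j:=I_{W_j}.$$
Suppose that $W=0$ on $[0,s]$. Then $I_W$ annihilates $\cF_s$-measurable variables and commutes with multiplication by bounded ones. Moreover
\begin{equation}\label{iso}
\E_sI_W\eta=0,\qquad \E_s|I_W\eta|^2=\E_s\!\int W^2d[\eta]\le\|W\|_\infty^2\E_s|\eta|^2,\qquad \E[\xi\,I_W\eta]=\E\!\int W\,d[\xi,\eta].
\end{equation}
In particular $I_W$ is self-adjoint. Finally,
\begin{equation}\label{eig}
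I_W\xi=\xi\quad\mbox{if $W=1$ on $[t_0,t_1]$, $\xi$ is $\cF_{t_1}$-measurable and $\E_{t_0}\xi=0$.}
\end{equation}

\subsection*{Four lemmas}
The first lemma shows how a coordinate of $X$ can record a quantity and then keep it.

\begin{lemma}\label{rec}
Let $(X,Y)$ solve (\ref{fb}) on $[0,7]$, let $[t_0,t_1]\subset[0,7]$, and let $j$ be a coordinate with $\sigma^j=g^j=0$.

{\rm(a)} Suppose that, along the solution, $f^j=-\omega'(t)v_t$. Here $v$ is a bounded martingale on $[t_0,t_1]$, and $\omega$ is an $\cF_{t_0}$-measurable $C^1$ function which vanishes outside $(t_0,t_1)$ and has bounded derivative. Then $X^j_{t_1}=X^j_0+\int\omega(t)v_t\,dt$.

{\rm(b)} Suppose that, along the solution, $f^j=-\frac12W'''(t)X^i_t$. Here $W$ is smooth and vanishes outside $(t_0,t_1)$, $\sigma^i=0$, $X^i_0$ is bounded, and $f^i=0$ on $[t_0,t_1]$. Then $X^j_{t_1}=X^j_0+I_W(Y^i_{t_1})$.

In both cases $X^j$ is constant on $[0,t_0]$ and on $[t_1,7]$.
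\end{lemma}
\begin{proof}
Put $\bar Y=\omega v$ in case (a) and $\bar Y=\frac12(W''X^i-W'Y^i)$ in case (b). By the product rule, $\bar Y+\int_0^\cdot f^jdt$ is a martingale, and $\bar Y_7=0$. Hence $Y^j=\bar Y$ by (\ref{rep}). It remains to integrate in time, using $\int W''X^idt=-\int W'Y^idt$ in case (b).
\end{proof}

The second lemma recovers $\xi$ from an input $\eps\xi$, however small $\eps>0$ is.

\begin{lemma}\label{amp}
Let $a_0$, $w_0$ and $\eps\in[0,1]$ be $\cF_3$-measurable. Let $\xi$ be $\cF_6$-measurable, with $\E_5\xi=0$ and $|a_0|+|w_0|+|\xi|\le4$. If
$$\eta=\Pi\big((1-\eps)(a_0+I_1\eta)+w_0+\eps\xi\big),$$
then $\eta=(1-\eps)a_0+w_0+\xi$ on $\{\eps>0\}$.
\end{lemma}
\begin{proof}
Let $\eta^*=(1-\eps)a_0+w_0+\xi$. Then $|\eta^*|\le4$, and $I_1\eta^*=\xi$ by (\ref{eig}). So $\eta^*$ solves the same equation. Since $\Pi$ is $1$-Lipschitz, (\ref{iso}) gives $\E_3|\eta-\eta^*|^2\le(1-\eps)^2\E_3|\eta-\eta^*|^2$.
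\end{proof}

The third lemma provides the final contradiction. Its proof is a monotonicity argument of the kind used for uniqueness in \cite{HP,PW}.

\begin{lemma}\label{nofix}
Let $\vt_0$ be $\cF_0$-measurable with $|\vt_0|\le\frac14$. Let $\gamma\ge0$ be bounded and $\cF_2$-measurable, and assume that $P:=\P(\gamma>0|\cF_1)$ takes its values in $(0,\frac45]$. Then there are no bounded $\cF_3$-measurable variables $\theta,H$ such that, with $\Theta=\vt_0+I_0\theta$,
$$\theta=\Pi(\Theta)-\gamma H,\qquad H>0\ \mbox{on }\{\Theta>0\},\qquad H<0\ \mbox{on }\{\Theta\le0\}.$$
\end{lemma}
\begin{proof}
Suppose that they exist, and put $R=\Theta-\theta=\Theta-\Pi(\Theta)+\gamma H$. By self-adjointness and (\ref{eig}),
\begin{equation}\label{orth}
\E[R\xi]=\E[\vt_0\xi]+\E[\theta(I_0\xi-\xi)]=0\qquad\mbox{for all $\xi\in L^2(\cF_2)$ with $\E_1\xi=0$.}
\end{equation}
Let $\Theta^*=\vt_01_{\{\gamma=0\}}/(1-P)$. Then $|\Theta^*|\le\frac54$, and (\ref{orth}) applies to $\xi=\Theta^*-\vt_0$. Therefore
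\begin{equation}\label{neg}
\E[R(\Theta-\Theta^*)]=\E[R\,I_0\theta]=\E\int(W_0^2-W_0)\,d[\theta]\le0 .
\end{equation}
On $\{\gamma=0\}$, either $R=0$, or $|\Theta|>4$ and $R(\Theta-\Theta^*)>0$. On $\{\gamma>0\}$ we have $\Theta^*=0$, and either $R\Theta>0$, or $\Theta=0$ and $R<0$. Hence (\ref{neg}) forces $R=0$ on $\{\gamma=0\}$ and $R<0$ on $\{\gamma>0\}$. Taking $\xi=1_{\{\gamma>0\}}-P$ in (\ref{orth}) now gives $0=\E[R(1-P)1_{\{\gamma>0\}}]<0$.
\end{proof}

The last lemma is the usual stability estimate, which holds on every basis.

\begin{lemma}\label{stab}
Let $\phi$ be $L$-Lipschitz and $G\in\cF_3$. Let $Y,Y'$ be bounded scalar processes which, on $G$, solve $dY=-\phi(\zeta)dt+dM$ on $[3,7]$, with $d\langle M,N\rangle=\zeta\,dt$. Then on $G$
$$\E_3|Y_t-Y'_t|^2\le e^{4L^2}\E_3|Y_7-Y'_7|^2,\qquad t\in[3,7].$$
\end{lemma}
\begin{proof}
The Kunita--Watanabe inequality gives $|\zeta-\zeta'|^2dt\le d\langle M-M'\rangle$. Apply It\^o's formula to $|Y-Y'|^2$, bound the drift by $L^2|Y-Y'|^2+|\zeta-\zeta'|^2$, and use Gronwall's lemma.
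\end{proof}

\section{The main results}
\subsection{No strong solution}

\begin{thm}\label{T1}
Let $T>0$, $n=12$, $N=B^1$ and $\sigma=e_1$. There exist $f=f(t,x)$ and $g$ in $C_b^\infty$, periodic in $x$ and with $f^1=g^1=0$, such that every solution of (\ref{fb}), on any basis and with any initial value, satisfies
$$\P(Y_{t_*}\neq Y_{t_*-})>0,\qquad t_*=7T/8 .$$
Consequently there is no solution on a basis with $\cF_{t_*-}=\cF_{t_*}$. In particular there is no strong solution, whatever $d$ and $\lambda$ are.
\end{thm}
\begin{proof}
The last two assertions follow from the first. Indeed, martingales do not jump at $t_*$ when $\cF_{t_*-}=\cF_{t_*}$, and the filtration of $(B,\mu)$ has this property. We use (\ref{scal}), which sends $t_*$ to $6$.
\medskip

\noindent{\bf Step 1: The coefficients on $[0,7]$.}
Write $x=(\ell,x')=(\ell,c,p,\vt,w,q,a,b)\in\R^4\times\mathbb C^4$, and label the components of $X,Y,f,g$ by the same letters. The noise acts on $\ell$ only.

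Let $\alpha$ be smooth and supported in $[1,2]$, with $\int\alpha\,dt=0$ and $\int|\alpha|e^{t/2}dt=1$. Let $\mathcal N$ be a standard normal variable. For $\vt>0$, $h=h(\vt)$ and $t\le6$, put
$$v(t,\ell,\vt)=\E\exp\Big(\frac{\ii}h\cos\big(\ell+\sqrt{6-t}\,\mathcal N\big)\Big),\qquad
\omega(t,\vt)=\frac1{h^3}\rho\Big(\frac{6-t}{h^3}\Big)-2\rho(2t-10).$$
The function $\omega(\cdot,\vt)$, extended by $0$, is supported in $[5,6]$ and has integral $0$. With a constant $\kappa>0$ to be chosen in Step 4, define
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
j&g^j(x)&f^j(t,x)\\\hline
\ell&0&0\\
c&0&-\alpha'(t)e^{t/2}\cos\ell\\
p&\Pi(\vt)-\chi(c)\big[h(\vt)-\kappa\varphi(a)-\kappa|b|^2\big]&-\kappa\chi(c)\rho(t-3)|b|^2\\
\vt&0&-\frac12W_0'''(t)\,p\\
w&0&-\eps(\vt)\,\partial_t\omega(t,\vt)\,v(t,\ell,\vt)\\
q&\Pi\big((1-\eps(\vt))a+w\big)&0\\
a&0&-\frac12W_1'''(t)\,q\\
b&0&-\frac12W_2'''(t)\,q
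\end{array}$$
The derivatives of $v$ and $\omega$ are bounded by powers of $1/h$, so $f^w\in C_b^\infty$.

The only unbounded entries are $q$, $|b|^2$ and $p$. We truncate them smoothly, in this order. If $|X_0'|\le\frac14$, then (\ref{rep}) bounds $Y^q$ and hence $X^q$, and we truncate $q$ beyond that bound. This bounds $f^b$ and hence $X^b$, and we truncate $|b|^2$ beyond that bound. This in turn bounds $X^p$, and we truncate $p$ likewise. All coefficients now belong to $C_b^\infty$, and no truncation is active along a solution with $|X_0'|\le\frac14$.

In Steps 2 to 4 we assume that $(X,Y)$ is a solution on $[0,7]$ with $|X_0'|\le\frac14$ and $Y_6=Y_{6-}$ a.s., and we derive a contradiction.
\medskip

\noindent{\bf Step 2: Reduction to Lemma \ref{nofix}.}
We have $X^\ell=X^\ell_0+B^1-B^1_0$, so $e^{t/2}\cos X^\ell_t$ is a martingale. By Lemma \ref{rec}(a), for $t\ge2$,
$$X^c_t=X^c_0+S,\qquad S=\int\alpha(s)e^{s/2}\cos X^\ell_s\,ds .$$
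Here $|S|\le1$ and $\E_1S=0$, so Markov's inequality gives $\P(S\ge\frac14|\cF_1)\le\frac45$. Since Wiener measure has full support, $\P(S>\frac34|\cF_1)>0$. Thus $\gamma=\chi(X^c_2)$ satisfies the assumption of Lemma \ref{nofix}.

Put $\theta=Y^p_3$ and $\eta=Y^q_7$. By Lemma \ref{rec}(b),
$$X^\vt_t=\Theta:=X^\vt_0+I_0\theta\quad(t\ge3),\qquad X^a_7=X^a_0+I_1\eta,\qquad X^b_7=X^b_0+I_2\eta,$$
and $X^b_t=X^b_0$ for $t\le4$. Since $\E_3|X^b_7|^2-|X^b_0|^2=\E_3|I_2\eta|^2$, formula (\ref{rep}) for $Y^p_3$ reads
\begin{equation}\label{loop}
\theta=\Pi(\Theta)-\gamma\big(h(\Theta)-\kappa D\big),
\end{equation}
where the defect is $D=\E_3\big[\varphi(X^a_0+I_1\eta)+|I_2\eta|^2\big]$.
\medskip

\noindent{\bf Step 3: $D>0$ a.s.}
On $\{D=0\}\in\cF_3$ we have $\int W_2^2\,d[\eta]=0$. On $(4,7)$ the function $W_2$ vanishes only at $6$, where the martingale $\eta_t=Y^q_t$ does not jump. Hence $\int W_1^2d[\eta]=0$ and $I_1\eta=0$ on $\{D=0\}$. But then $D=\varphi(X^a_0)=1$ on this event, which is therefore negligible.
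\medskip

\noindent{\bf Step 4: $D\le C_0h(\Theta)$ on $\{\Theta>0\}$.}
We work on this event and write $h=h(\Theta)$. The constants below depend only on the functions fixed in Section 3.

The process $v_t=v(t,X^\ell_t,\Theta)$ is a martingale on $[3,6]$, and $|v_6|=1$. By Lemma \ref{rec}(a),
$$X^w_7=X^w_0+\eps(\Theta)\xi,\qquad \xi=\int\omega(t,\Theta)v_t\,dt,$$
where we set $\xi=0$ on $\{\Theta\le0\}$. We have $|\xi|\le2$ and $\E_5\xi=0$. So Lemma \ref{amp} shows that $\eta-\xi$ is $\cF_3$-measurable on $\{\Theta>0\}$. Consequently $I_1\eta=\xi$ and $I_2\eta=I_2\xi$ there.

By van der Corput's lemma \cite[Chapter VIII, \S1]{St}, $|\int_y^{y'}e^{\ii\cos r/h}dr|\le C\sqrt h\,(1+|y-y'|)$. Integrating by parts against the Gaussian density yields
\begin{equation}\label{vdc}
|v_t|\le C\sqrt{h/(6-t)},\qquad 4\le t<6 .
\end{equation}
On the other hand, for $6-h^3\le t\le6$,
$$\E_t|v_6-v_t|^2\le\E_t\big|v_6-e^{\ii\cos(X^\ell_t)/h}\big|^2\le(6-t)/h^2\le h .$$
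Apply the latter bound to the first term of $\omega$, and (\ref{vdc}) to the second. This gives $\E_3|\xi-v_6|^2\le Ch$.

As $|v_6|=1$ and $|X^a_0|\le\frac14$, we have $\varphi(X^a_0+\xi)\le16|\xi-v_6|^2$. Next, $\int_6^7W_2'dt=0$, so (\ref{vdc}) gives
$$|I_2v_6|=\Big|\int_4^6W_2'(t)v_t\,dt\Big|\le C\sqrt h .$$
By (\ref{iso}), $\E_3|I_2\xi|^2\le Ch$. Hence $D\le C_0h$, with $C_0$ independent of $\kappa$.

Choose $\kappa=1/(2C_0)$. Then $H=h(\Theta)-\kappa D$ is positive on $\{\Theta>0\}$. By Step 3 it is negative on $\{\Theta\le0\}$. So (\ref{loop}) contradicts Lemma \ref{nofix}.
\medskip

\noindent{\bf Step 5: Arbitrary initial values.}
Let $K_0=\|g\|_\infty+7\|f\|_\infty$, $R_0=1+7K_0$ and $\Lambda=2R_0+3$. Multiply $f$ and $g$ by a smooth $[0,1]$-valued function of $x'$, equal to $1$ for $|x'|\le R_0$ and to $0$ for $|x'|\ge R_0+1$. Then extend them $\Lambda\mathbb Z^{11}$-periodically in $x'$. They are already periodic in $\ell$.

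We still have $|Y|\le K_0$ on $[0,7]$. So a solution which starts within $\frac14$ of a lattice point stays within $R_0$ of it. After a translation, it solves the system of Step 1.

Take $\delta\in(0,1)$ with $K_0\delta<\frac18$. Let $\alpha_1,\dots,\alpha_{11}\ge0$ be smooth, with disjoint compact supports in $(-\delta,0)$ and $\int\alpha_je^{t/2}dt=\Lambda$. On $[-1,0]$ put $f^\ell=0$, and give the $j$-th real coordinate of $x'$ the generator $-\alpha_j'(t)e^{t/2}\cos\ell$. The resulting $f$ is smooth on $[-1,7]$.

For any solution on $[-1,7]$, as in Lemma \ref{rec}(a), the $j$-th coordinate of $Y'_t-\E_tY'_0$ equals $\alpha_j(t)e^{t/2}\cos X^\ell_t$ for $t\le0$. Hence
$$|X'_0-X'_{-\delta}-O|\le K_0\delta<\tfrac18,\qquad O=\Big(\int\alpha_j(t)e^{t/2}\cos X^\ell_t\,dt\Big)_{j=1,11}.$$
Given $\cF_{-\delta}$, the law of $O$ has support $[-\Lambda,\Lambda]^{11}$, again because Wiener measure has full support. So for some lattice point $z$, the event $G=\{|X'_0-z|\le\frac14\}\in\cF_0$ has positive probability. Under $\P(\cdot|G)$, the pair $(X,Y)$ is still a solution on $[0,7]$. By Steps 2 to 4, $Y$ must jump at time $6$ with positive probability.
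\end{proof}

\subsection{No solution on any basis}
By Proposition \ref{weak}, the previous system becomes solvable after an enlargement of the filtration. This remedy fails once the generator depends on $\zeta$, that is, on the gradient or on the non-local term in (\ref{ipde}).

\begin{thm}\label{T2}
Let $T>0$ and $n=8$, and let $N$ be any symmetric noise of the form (\ref{N}). There exist $\sigma,f,g\in C_b^\infty$ such that (\ref{fb}) has no solution, on any basis and with any initial value.
\end{thm}
\begin{proof}
We use (\ref{scal}) again. By symmetry, the characteristic exponent of $N$ is
$$\psi(r)=\tfrac12\varsigma^2r^2+\int_E\big(1-\cos(r\beta(e))\big)\lambda(de).$$
It is even and $C^2$, with $|\psi''|\le1=\psi''(0)$. Choose $k_0>0$ so small that
\begin{equation}\label{psi}
|r|\le1,\qquad |\psi'(r)|\ge|r|/2,\qquad \psi(2r)\ge r^2\qquad\mbox{whenever }|r|\le k_0\|\rho\|_\infty .
\end{equation}
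For $\vt>0$ put $k(t,\vt)=k_0\,\rho(t-5)\cos(t/h(\vt))$.
\medskip

\noindent{\bf Step 1: The coefficients on $[0,7]$.}
Write $x=(c,p,\vt,w,q,a,r_1,r_2)\in\R^8$. With constants $\kappa,\delta_0>0$ to be chosen in Step 4, put
$$\mathcal D(t,y)=\rho\Big(\frac{t-3}4\Big)\Pi(y^{r_1}-y^q)^2+\rho(t-3)\,\varphi\Big(\frac{y^{r_2}-y^q}{\delta_0}\Big)$$
and
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
j&\sigma^j&g^j&f^j\\\hline
c&\rho(t-1)&0&0\\
p&0&\Pi(\vt)-\chi(c)h(\vt)&\kappa\chi(c)\mathcal D(t,y)\\
\vt&0&0&-\frac12W_0'''(t)\,p\\
w&\eps_1(\vt)k(t,\vt)&0&0\\
q&0&\Pi\big((1-\eps)a+\eps\cos(\Pi(w)/\eps_1)\big)&0\\
a&0&0&-\frac12W_1'''(t)\,q\\
r_1&0&g^q&\Pi(\zeta^{r_1})\\
r_2&0&g^q&\Pi(\zeta^{r_2})^2
\end{array}$$
We truncate $q$ and $p$ as in the previous proof. All coefficients then belong to $C_b^\infty$. In Steps 2 to 4, $(X,Y)$ is a solution on $[0,7]$ with $|X_0|\le\frac14$.
\medskip

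\noindent{\bf Step 2: Reduction to Lemma \ref{nofix}.}
The integral against $dN$ of a translate or dilate of $\rho$ is symmetric, and its law has support $\R$. This is clear if $\varsigma\ne0$. Otherwise the law is infinitely divisible, and the support of its L\'evy measure contains $0$ and meets both half-lines. Such a law has full support \cite[Theorem 24.10]{Sa}.

Since $Y^c=0$, it follows that $\gamma=\chi(X^c_2)$ satisfies $0<\P(\gamma>0|\cF_1)\le\frac12$. Define $\theta$, $\Theta$ and $\eta$ as before. Lemma \ref{rec}(b) gives $X^a_7=X^a_0+I_1\eta$, and (\ref{loop}) holds with
$$D=\E_3\int_3^7\mathcal D(t,Y_t)\,dt .$$
We write $\Delta_j=Y^{r_j}-Y^q$ for $j=1,2$.
\medskip

\noindent{\bf Step 3: $D>0$ a.s.}
On $G=\{D=0\}\in\cF_3$, the process $\Delta_1$ vanishes on $[3,7]$. So do its drift and its martingale part. Hence $\Pi(\zeta^{r_1})=0$ and $\zeta^q=\zeta^{r_1}=0$ there. Thus on $G$ the process $Y^q$ solves the same equation as $Y^{r_2}$ on $[3,7]$. By Lemma \ref{stab}, $\Delta_2=0$. Then $D=\varphi(0)=1$ on $G$, so $\P(G)=0$.
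\medskip

\noindent{\bf Step 4: $D\le C_0h(\Theta)$ on $\{\Theta>0\}$.}
We work on this event, and evaluate $h,\eps_1,\eps$ and $k_t=k(t,\cdot)$ at $\Theta$. The constants below do not depend on $\kappa$, on the basis or on the solution.

Put $\Phi_t=X^w_t/\eps_1=X^w_0/\eps_1+\int_3^tk_s\,dN_s$ for $t\ge3$. Let $\xi'=\cos(\Pi(X^w_7)/\eps_1)$, extended by $0$ on $\{\Theta\le0\}$. Since $k$ is supported in $[5,6]$, the variable $\xi'$ is $\cF_6$-measurable and $\E_5\xi'=\E_3\xi'$. Apply Lemma \ref{amp} with $\xi=\xi'-\E_3\xi'$ and $w_0=\eps\E_3\xi'$. It gives $\eta=c_0+\xi'$, with $c_0$ bounded and $\cF_3$-measurable.

Let $\eta^\circ=c_0+\cos\Phi_7$. It coincides with $\eta$ unless $|X^w_7|>4$. By Chebyshev's inequality,
\begin{equation}\label{err}
\E_t|\eta-\eta^\circ|^2\le4\eps_1^2\le4h^2,\qquad t\in[3,5].
\end{equation}
The process $\mathcal E_t=\exp\big(\ii\Phi_t-\int_t^7\psi(k_s)ds\big)$ is a martingale on $[3,7]$. By It\^o's formula and the symmetry of $N$,
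$$d\langle\mathcal E,N\rangle_t=\mathcal E_{t-}\Big(\ii\varsigma^2k_t+\int_E(e^{\ii k_t\beta}-1)\beta\,d\lambda\Big)dt=\ii\psi'(k_t)\mathcal E_{t-}\,dt .$$
Hence $Y^\circ_t:=\E_t\eta^\circ=c_0+{\rm Re}\,\mathcal E_t$, and the corresponding integrand is $\zeta^\circ_t=-\psi'(k_t)\,{\rm Im}\,\mathcal E_{t-}$. Note that $|\zeta^\circ|\le1$.
\smallskip

\emph{The process $\Delta_1$ is small.} Put $\Psi_t=\int_t^7\psi'(k_s)ds$. The function $\psi'$ is odd and $1$-Lipschitz, and $|k_s+k_{s+\pi h}|\le Ch$. Therefore $|\Psi_t|\le Ch$.

The process $\bar Y=c_0+{\rm Re}(\mathcal Ee^{\ii\Psi})$ satisfies $d\bar Y=-\bar\zeta\,dt+d\bar M$ and $\bar Y_7=\eta^\circ$, where
$$\bar\zeta=d\langle\bar M,N\rangle/dt={\rm Re}\big(\ii\psi'(k)\mathcal E_-e^{\ii\Psi}\big).$$
Since $|\bar\zeta|\le1$, we have $\bar\zeta=\Pi(\bar\zeta)$. So Lemma \ref{stab} applies to $Y^{r_1}$ and $\bar Y$. Together with (\ref{err}) and $|\bar Y-Y^\circ|\le|\Psi|$, it yields
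\begin{equation}\label{d1}
\E_3|\Delta_1(t)|^2\le Ch^2,\qquad t\in[3,7].
\end{equation}

\emph{The process $\Delta_2$ is not small.} Let $t\in[3,4]$ and $s\in[5,6]$. We have $|\mathcal E_s|^2\ge e^{-1}$ and
$$\E_t\sin^2\Phi_s\ge\tfrac12\Big(1-\exp\Big(-\int_5^s\psi(2k_r)dr\Big)\Big).$$
The integrals of $k^2$ over $[5,\frac{11}2]$ and over $[\frac{11}2,6]$ are positive continuous functions of $h\in(0,\frac12]$, with positive limits at $0$. So by (\ref{psi}) there is a constant $c_1>0$ such that
\begin{equation}\label{low}
\E_t\int_t^7|\zeta^\circ_s|^2ds\ge c_1 .
\end{equation}
Let $\Gamma=\int_t^7\Pi(\zeta^{r_2}_s)^2ds\le4\|\Pi\|_\infty^2$. Then $\Delta_2(t)=\E_t\Gamma$, and the martingale part of $\Delta_2$ has increment $\Gamma-\E_t\Gamma$ over $[t,7]$. The Kunita--Watanabe inequality and (\ref{err}) give
$$\E_t\int_t^7|\zeta^{r_2}-\zeta^q|^2ds\le\E_t\Gamma^2\le C\Delta_2(t),\qquad \E_t\int_t^7|\zeta^q-\zeta^\circ|^2ds\le4h^2 .$$
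Moreover
$$|\zeta^\circ|=|\Pi(\zeta^\circ)|\le|\Pi(\zeta^{r_2})|+|\zeta^{r_2}-\zeta^q|+|\zeta^q-\zeta^\circ| .$$
So (\ref{low}) implies $c_1\le C_1(\Delta_2(t)+h^2)$, with $c_1$ and $C_1$ independent of $\delta_0$.

Choose $\delta_0=c_1/(2C_1)$. If $h^2\le\delta_0$, then $\Delta_2(t)\ge\delta_0$ and $\varphi(\Delta_2(t)/\delta_0)=0$. In all cases, therefore, $\varphi(\Delta_2(t)/\delta_0)\le h^2/\delta_0$. With (\ref{d1}), this proves $D\le C_0h$.

Choose $\kappa=1/(2C_0)$. As before, (\ref{loop}) contradicts Lemma \ref{nofix}.
\medskip

\noindent{\bf Step 5: Arbitrary initial values.}
Keep the same formulas for $f$ on $[-1,0]$. Then $|Y|\le K_0:=\|g\|_\infty+8\|f\|_\infty$. Take $\delta\in(0,1)$ with $K_0\delta<\frac18$. On $[-1,0]$, let the eight components of $\sigma$ be rescaled copies of $\rho$ with disjoint supports in $(-\delta,0)$.

The vector $O=\int_{-\delta}^0\sigma\,dN$ is independent of $\cF_{-\delta}$. Its components are independent, so it has support $\R^8$ by Step 2. For any solution, $|X_0-X_{-\delta}-O|<\frac18$. Hence $\{|X_0|\le\frac14\}$ has positive probability. Conditioning on this event contradicts Steps 2 to 4.
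\end{proof}

\begin{cor}
For the data of Theorem \ref{T2}, the system (\ref{ipde}) has no generalized solution which admits a Feynman--Kac representation from even one point. Precisely, there is no Borel function $u$, and no process $X$ on any basis, such that $dX=u(t,X)dt+\sigma dN$ on $[0,T]$ and $u(t,X_t)$ solves the backward equation in (\ref{fb}).
\end{cor}

\section{Extensions}
\noindent{\bf A) Non-degenerate noise with random coefficients.}
Let $d=12$, let $f,g$ be given by Theorem \ref{T1}, and put $\hat B=(0,B^2,\dots,B^{12})$. The system
$$dX_t=Y_tdt+dB_t,\qquad dY_t=-f(t,X_t-\hat B_t)dt+Z_tdB_t,\qquad Y_T=g(X_T-\hat B_T)$$
has no solution, since $(X-\hat B,Y)$ would contradict that theorem. So even the existence part of Proposition \ref{del} fails for random coefficients.
\medskip

\noindent{\bf B) Mean field games with common noise.}
Let $B$ (the common noise), $\bar B$ (the individual noise) and $\cX_0\sim m_0$ be independent, with $B$ and $\bar B$ Brownian motions. A player uses a square integrable control $\alpha$, progressively measurable for the filtration $(\mathcal G_t)$ they generate. Her state is
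$$d\cX_t=\alpha_tdt+\Sigma\,d\bar B_t+\Sigma_0\,dB_t .$$
Given a random flow $(m_t)$ of probability measures with finite means $\bar m_t$, she minimizes
$$J(\alpha)=\E\Big[\int_0^T\big\{L(t,\cX_t,m_t,\alpha_t)+F(t,\cX_t,m_t)\big\}dt+G(\cX_T,m_T)\Big].$$
The flow is a \emph{strong equilibrium} if it is adapted to the filtration $(\cF^B_t)$ of $B$ and $m_t={\rm Law}(\cX_t|\cF^B_t)$ for some minimizer $\alpha$.

\begin{thm}\label{T3}
Let $T>0$. In each of the following classes there is a game with no strong equilibrium.

{\rm(i)} The state space is $\R^{12}$, $L=\frac12|\alpha|^2$ and $\Sigma_0=e_1$. The costs $F,G$ are linear in $x$, with coefficients in $C_b^\infty$ as functions of $(t,\bar m)$. The same $F,G$ work for every $\Sigma$ and every $m_0$ with finite mean.

{\rm(ii)} The state space is $\R$, $L=\frac12\alpha^2$, $\Sigma=0$ and $\Sigma_0=1$. The law $m_0$ has a smooth compactly supported density. The costs $F,G$ and their derivatives in $x$ are bounded, and Lipschitz in $m$ for the $1$-Wasserstein distance.

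{\rm(iii)} The state space is $\R^{23}$, $\Sigma=\Sigma_0=I$ and $m_0$ is Gaussian. The costs $F,G$ are linear in $x$ with bounded continuous coefficients. The function $L$ is a uniformly positive definite quadratic form in $\alpha$, with coefficients in $C_b^\infty$ as functions of $(t,x-\bar m)$.
\end{thm}
\begin{proof}
Let $f,g$ be given by Theorem \ref{T1}. In each case we define a statistic $\Xi(t,m)\in\R^{12}$. Given a strong equilibrium, we put
$$X_t=\Xi(t,m_t),\qquad Y_t=\E\Big[g(X_T)+\int_t^Tf(s,X_s)ds\,\Big|\,\cF^B_t\Big].$$
By independence, $\cF^B_t$ may be replaced here by $\mathcal G_t$. Note also that $Y^1=0$. We shall show that $dX=Ydt+e_1dB^1$, which contradicts Theorem \ref{T1}.
\smallskip

(i) Take $\Xi=\bar m$, $F=-x\cdot f(t,\bar m)$ and $G=-x\cdot g(\bar m)$. By Fubini's theorem, $J(\alpha)$ equals $\E\int_0^T(\frac12|\alpha_t|^2-\alpha_t\cdot Y_t)dt$ plus a constant. So $\alpha=Y$, and $d\bar m_t=Y_tdt+e_1dB^1_t$.
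\smallskip

(ii) Let $K_0=\sum_j(\|g^j\|_\infty+T\|f^j\|_\infty)$ and $R=1+2K_0T$. Let $\phi$ be smooth and supported in $[-3R,3R]$, with $|\phi'|\le1$ and $\phi(r)=r$ for $|r|\le R$. Choose $z_1,\dots,z_{12}$ with sum $0$ and mutual distances larger than $4R$. Let $m_0$ be the average of twelve smooth densities, the $j$-th one having mean $z_j$ and support in $[z_j-1,z_j+1]$. Put
$$\Lambda_j(m)=12\int\phi(x-\bar m-z_j)\,m(dx),\qquad \Xi^1=\bar m+\Lambda_1,\qquad \Xi^j=\Lambda_j-\Lambda_1\quad(j\ge2),$$
$$F=-\sum_jf^j(t,\Xi(m))\,\phi(x-\bar m-z_j),\qquad G=-\sum_jg^j(\Xi(m))\,\phi(x-\bar m-z_j).$$
A minimizer satisfies the first order condition
$$\alpha_t=-\E\Big[\partial_xG(\cX_T,m_T)+\int_t^T\partial_xF(s,\cX_s,m_s)ds\,\Big|\,\mathcal G_t\Big].$$
Hence $|\alpha|\le K_0$, and $|\bar m_t-B_t|\le K_0T$. A player who starts in the $j$-th group therefore satisfies $|\cX_t-\bar m_t-z_j|\le R$ at all times. Along her path $\partial_xF=-f^j$ and $\partial_xG=-g^j$, so her control is $Y^j$. Thus $\Lambda_j(m_t)=B_t+\int_0^tY^j_sds-\bar m_t$, which gives $X_t=e_1B_t+\int_0^tY_sds$.
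\smallskip

(iii) Write $x=(x^1,x',x'')\in\R\times\R^{11}\times\R^{11}$, and let $m_0$ be standard Gaussian. Denote by $f',g',Y'$ the last eleven components of $f,g,Y$. Put $R_t=\cX^1_0+\bar B^1_t$ and $\varkappa(t)=(e^{t/2}\E\sin^2R_t)^{-1}$, and define
$$\Xi(t,m)=\Big(\bar m^1,\ e^{t/2}\!\int\sin(x^1-\bar m^1)\,x''\,m(dx)\Big),\qquad F=-x'\cdot f'(t,\Xi),\qquad G=-x'\cdot g'(\Xi),$$
$$L=\tfrac12|\alpha^1|^2+\tfrac12|\alpha'|^2+\tfrac12\big|\alpha''-\varkappa(t)\sin(x^1-\bar m^1)\,\alpha'\big|^2 .$$
As in (i), the only minimizer is
$$\alpha^1=0,\qquad \alpha'=Y',\qquad \alpha''=\varkappa\sin(\cX^1-\bar m^1)\,Y' .$$
Then $\bar m^1=B^1$ and $\cX^1-\bar m^1=R$. The martingale $e^{t/2}\sin R_t$ is centred and independent of $(B,\cX''_0,\bar B'')$. Hence
$$\E\big[e^{t/2}\sin(R_t)\,\cX''_t\,\big|\,\cF^B_t\big]=\int_0^t\varkappa(s)e^{s/2}\,\E[\sin^2R_s]\,Y'_s\,ds=\int_0^tY'_s\,ds .$$
Once more $X_t=e_1B^1_t+\int_0^tY_sds$.
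\end{proof}

In case (i), Proposition \ref{weak} provides an equilibrium once the common filtration is enlarged. So the additional randomness allowed in \cite{CDL} cannot be dispensed with. For linear costs as in (i), an invertible $\Sigma_0$ restores existence and uniqueness by Proposition \ref{del}, as observed in \cite{FT}. Cases (ii) and (iii) show that this does not extend to general couplings.
\medskip

\noindent{\bf C) Cases not covered.}
Our coefficients use flat functions, so the real analytic case is not settled here. We have not tried to minimize the dimensions. Theorem \ref{T3} also does not treat games in which $L=\frac12|\alpha|^2$ and both noises are non-degenerate.

\section*{Appendix: Proof of Proposition \ref{weak}}
Let $(X^\nu,Y^\nu)$ be the solution given by Proposition \ref{del} for $\Sigma={\rm diag}(1,\nu,\dots,\nu)$ and $X_0^\nu=x$. By (\ref{rep}), the processes $V^\nu=\int_0^\cdot Y^\nu ds$ are uniformly Lipschitz. So $(V^\nu,B)$ converges in law to some $(V,B)$ along a sequence $\nu\to0$.

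Put $X=x+V+e_1B^1$ and $\Gamma_r=g(X_T)+\int_r^Tf(s,X_s)ds$. For $s<t$ and any bounded continuous functional $\Phi$ of the paths up to time $s$, passing to the limit in (\ref{rep}) gives
$$\E\Big[\Phi(V,B)\Big(V_t-V_s-\int_s^t\Gamma_r\,dr\Big)\Big]=0 .$$
In the same way, $B$ remains a Brownian motion for the usual augmentation $(\cF_t)$ of the filtration of $(V,B)$.

Let $Y_r=\E_r\Gamma_r$. Then $V-\int_0^\cdot Y\,dr$ is a continuous martingale of finite variation, so it vanishes. Hence $(X,Y)$ solves (\ref{fb}). Adding the remaining noises independently yields a basis. \qed

\end{document}
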